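\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Ro}{\mathrm{R}}
\newcommand{\HHH}{\mathrm{H}}
\newcommand{\hh}{\mathrm{h}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dA}{\,d\mathcal{H}^2}
\newcommand{\step}[2]{\smallskip\textbf{Step #1:} {\em #2}\par}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Toroidal ends and the volume-renormalized mass]{Toroidal ends and an elementary proof of the positivity of the volume-renormalized mass}
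\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{volume-renormalized mass; harmonic function; monotonicity formula; scalar curvature.}

\begin{abstract}
We give a short proof, including the equality case, of the positive mass theorem of Kr\"oncke, Oronzio and Pinoy for the volume-renormalized mass of asymptotically hyperboloidal $3$-manifolds. The theorem is deduced from a sharp lower bound for the $L^{3/2}$-norm of the negative part of the scalar curvature, which requires no curvature hypothesis. This bound comes from the Bochner and Gauss--Bonnet formulas, applied to one harmonic function on a manifold with a toroidal end.
\end{abstract}

\maketitle

\section{Introduction}

According to the positive mass theorem of Schoen--Yau \cite{SY} and Witten \cite{Wit}, Euclidean space has the least ADM mass among asymptotically Euclidean $3$-manifolds of nonnegative scalar curvature. After Stern \cite{Stern} related scalar curvature to the topology of the level sets of harmonic maps, proofs by linear potential theory were found in \cite{BKKS} and \cite{AMO}. Here we are concerned with a hyperbolic counterpart, for the mass introduced by Dahl, Kr\"oncke and McCormick \cite{DKM}.

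Let $b$ be the metric of $\Hyp^3$, let $r$ be the distance from the origin, and put $B_\rho=\{r\le\rho\}$ and $S_\rho=\partial B_\rho$. A complete Riemannian $3$-manifold $(M,g)$ is \emph{asymptotically hyperboloidal of order $\delta>0$} if a diffeomorphism $\varphi$ identifies the complement of a compact subset of $M$ with the complement of a ball in $\Hyp^3$, in such a way that $\sigma=\varphi_*g-b$ satisfies
\begin{equation}\label{decay}
|\sigma|_b+|\nabla^b\sigma|_b+|\nabla^b\nabla^b\sigma|_b\,=\,O(e^{-\delta r})\,.
\end{equation}
(The definition in \cite{KOP} also asks for a weighted H\"older bound and for regularity of $\varphi$ at the conformal boundary. We need neither.) For large $\rho$, let $M_\rho\subset M$ be the compact domain bounded by $\varphi^{-1}(S_\rho)$. For a symmetric $2$-tensor $k$ we write
\[
I_\rho(k)\,=\int_{S_\rho}(\dive_bk-d\tr_bk)(\partial_r)\dA_b\,.
\]
The \emph{volume-renormalized mass} is
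\begin{equation}\label{mass}
m_{VR}(g)\,=\,\lim_{\rho\to+\infty}\Big[I_\rho(\sigma)+4\Vol_g(M_\rho)-4\Vol_b(B_\rho)\Big]\,.
\end{equation}
Our purpose is to give an elementary proof of the main result of \cite{KOP}.

\begin{theorem}[Kr\"oncke--Oronzio--Pinoy]\label{thm:PMT}
Let $(M,g)$ be an orientable asymptotically hyperboloidal $3$-manifold of order $\delta>1$, with scalar curvature $\Ro\ge-6$ and with no spherical classes in $H_2(M;\Z)$. Then the limit \eqref{mass} exists in $(-\infty,+\infty]$ and
\[
m_{VR}(g)\,\ge\,0\,.
\]
The mass vanishes if and only if $(M,g)$ is isometric to $(\Hyp^3,b)$.
\end{theorem}

\begin{remark}\label{rem:top}
A non-separating embedded $2$-sphere crosses some loop exactly once, so it represents a nonzero homology class. The homological hypothesis therefore implies that every embedded $2$-sphere in $M$ separates, and we use it only in this form.
\end{remark}

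For $M$ diffeomorphic to $\R^3$, the theorem was derived in \cite{DKM} from the volume comparison of Brendle and Chodosh \cite{BC}, which rests on the weak inverse mean curvature flow. The proof in \cite{KOP} follows the level sets of a Green function. It needs polyhomogeneous expansions, the isoperimetric inequality of $\Hyp^3$, the conformal positive mass theorem of \cite{DKM}, and a density argument based on the Yamabe problem. Recently McCormick \cite{McC}, adapting an argument of Reiris \cite{Rei}, implanted $M_\rho$ in a closed hyperbolic manifold of large injectivity radius, corrected the scalar curvature conformally, and applied the volume comparison theorem that follows from Perelman's Ricci flow with surgery \cite{Per}. He obtains more in this way, namely a lower bound by simplicial volume without topological hypotheses, which we do not recover.

The proof below uses none of these tools, and the only equation it solves is a Dirichlet problem for the Laplacian. We replace the volume of a set $E$ by
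\[
\cV_g(E)\,=\int_E\Theta_g\,d\mu_g\,,\qquad\text{where}\qquad
\Theta_g\,=\,\Big(\frac{\max\{-\Ro_g,0\}}{6}\Big)^{3/2}.
\]
Thus $\Theta_g\le1$ where $\Ro_g\ge-6$, and $\Theta_g=1$ exactly where $\Ro_g=-6$. The heart of the paper is the following comparison.

\begin{theorem}\label{thm:comparison}
Let $(M,g)$ be an orientable Riemannian $3$-manifold in which every embedded $2$-sphere separates. Let $K\subset M$ and $K'\subset\Hyp^3$ be compact domains, each bounded by a smooth $2$-sphere, such that the closures of $M\setminus K$ and $\Hyp^3\setminus K'$ are isometric. Then
\[
\cV_g(K)\,\ge\,\Vol_b(K')\,.
\]
\end{theorem}

Nothing is assumed here about the curvature in $K$. We may therefore cut off $\sigma$ far out and leave the resulting scalar curvature uncorrected. To first order, the contribution of the cut-off region to $\cV$ is precisely the boundary integral in \eqref{mass}. For the same reason a metric of zero mass can be varied freely, which gives the rigidity.

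To prove Theorem \ref{thm:comparison}, we divide the upper half-space by a lattice of horizontal translations and consider the capacitary potential of a horospherical torus. This function has no pole, and its expansion at infinity follows from the removable singularity theorem in $\R^6$.

\begin{remark}
Several ingredients have earlier sources. Passing to a toroidal quotient is an idea from Andersson, Cai and Galloway \cite{ACG}. The level set computation and the regularization at critical points follow Stern \cite{Stern}. Munteanu and Wang \cite{MW} used level sets of harmonic functions under a negative lower scalar curvature bound and the absence of spherical classes. Our monotone function is a horospherical analogue of the one in \cite{KOP}, where it is likewise compared with the Willmore energy at infinity. The cut-off is the one used in \cite{McC}, and Lemma \ref{lem:annulus} is a version of the expansion in \cite[Theorem 3.1]{DKM}. The passage to $\R^6$ is Weinstein's device \cite{Wei}. Finally, the $L^{n/2}$-norm of the scalar curvature is familiar from the theory of the Yamabe invariant, see \cite{LeB}. Our contribution is the direct proof of Theorem \ref{thm:comparison} and its use in place of all conformal deformations.
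\end{remark}

Section \ref{sec:prelim} contains the first-order expansion of $\cV$ and the construction of the toroidal quotient. The harmonic function is constructed in Section \ref{sec:asymp}. In Section \ref{sec:mono} we establish the monotonicity formula and Theorem \ref{thm:comparison}, from which Theorem \ref{thm:PMT} is deduced in Section \ref{sec:PMT}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and conventions}
Manifolds are connected, metrics are smooth, and $\Delta=\dive\nabla$. We write $d\mu$ and $d\mathcal H^2$ for the volume and area elements. For a surface $\Sigma$ with unit normal $\nu$, we denote by $\hh=\nabla\nu$ its second fundamental form, by $\HHH=\tr\hh$ its mean curvature and by $\Ro^\Sigma$ its scalar curvature. We shall use
\begin{equation}\label{gauss}
\Ro^\Sigma=\Ro-2\Ric(\nu,\nu)+\HHH^2-|\hh|^2\,,\qquad |\hh|^2\ge\tfrac12\HHH^2\,,\qquad \int_\Sigma\Ro^\Sigma\dA=4\pi\chi(\Sigma)\,,
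\end{equation}
the last formula being for closed $\Sigma$.

\subsection{The first-order expansion of \texorpdfstring{$\cV$}{V}}
Let $\gamma$ be a metric with $\Ro_\gamma=-6$. For a symmetric $2$-tensor $k$, put $|k|_2=|k|+|\nabla k|+|\nabla^2k|$, all operations referring to $\gamma$. In the direction $k$, the scalar curvature has linearization $\dive(\dive k-d\tr k)-\langle\Ric_\gamma,k\rangle$ and the volume element has linearization $\frac12\tr k\,d\mu_\gamma$. Moreover, $\Theta=1-\frac14(\Ro+6)+O((\Ro+6)^2)$ for $\Ro$ near $-6$. Hence, for small $|k|_2$,
\begin{equation}\label{taylor}
4\big(\Theta_{\gamma+k}\,d\mu_{\gamma+k}-d\mu_\gamma\big)=\Big[\langle\Ric_\gamma+2\gamma,k\rangle-\dive(\dive k-d\tr k)+O(|k|_2^2)\Big]d\mu_\gamma\,,
\end{equation}
uniformly on every set where the curvature of $\gamma$ is bounded.

\begin{lemma}\label{lem:annulus}
Fix $C>0$ and $\delta>1$. Let $\rho$ be large and $\rho'>\rho$, and let $k$ be a symmetric $2$-tensor on $A=\{\rho\le r\le\rho'\}\subset\Hyp^3$ with $|k|_2\le Ce^{-\delta r}$. Then
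\[
4\cV_{b+k}(A)-4\Vol_b(A)\,=\,I_\rho(k)-I_{\rho'}(k)+O(e^{-2(\delta-1)\rho})\,,
\]
where the implicit constant depends only on $C$ and $\delta$.
\end{lemma}

\begin{proof}
Integrate \eqref{taylor} over $A$ with $\gamma=b$. The first term on the right vanishes and the second gives the boundary integrals. Since $\Area_b(S_r)\le\pi e^{2r}$, the third is bounded by a multiple of $\int_\rho^\infty e^{2(1-\delta)r}dr$.
\end{proof}

\subsection{The toroidal quotient}\label{sub:torus}
Let $M$, $K$ and $K'$ be as in Theorem \ref{thm:comparison}. We use the half-space model $b=y^{-2}(|dx|^2+dy^2)$, with $x\in\R^2$ and $y>0$. After a dilation and a horizontal translation, we have $K'\subset(0,L)^2\times(y_0,1)$ for some $L,y_0>0$. Set
\[
T=\R^2/L\Z^2\,,\qquad Z=T\times(0,1]\,,
\]
and let $(N,g)$ be obtained from $(Z,b)$ by replacing $K'$ with $K$. In other words, we take the part of $M$ corresponding to the box $[0,L]^2\times(0,1]$ and glue its opposite vertical faces. The manifold $N$ is orientable, its boundary is $T\times\{1\}$, and it has one end $\{y\le y_0\}$, on which $g=b$.

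On $(Z,b)$, the vector field $V=-y\partial_y$ satisfies
\begin{equation}\label{V}
|V|=1\,,\qquad\dive V=2\,.
\end{equation}
In particular $\partial N$, whose area is $L^2$, has mean curvature $2$ with respect to its inward normal $V$. From $\Delta_b=y^2(\Delta_x+\partial_y^2)-y\partial_y$ we also get, for any function $W$,
\begin{equation}\label{weinstein}
\Delta_b(y^2W)\,=\,y^4\Big(\Delta_xW+\partial_y^2W+\frac3y\,\partial_yW\Big)\,.
\end{equation}

\begin{lemma}\label{lem:spheres}
Every embedded $2$-sphere $S$ in the interior of $N$ is null-homologous.
\end{lemma}

\begin{proof}
Make $S$ transverse to the sphere $\partial K$. Successive surgeries along innermost discs in $\partial K$ turn $S$ into a union of embedded spheres disjoint from $\partial K$, without changing its homology class. So we may assume $S\cap\partial K=\emptyset$.

If $S\subset K$, then $S$ separates $M$. The connected set $M\setminus K$ lies on one side, so the other side is a domain in $K$ bounded by $S$. If instead $S\subset N\setminus K=Z\setminus K'$, then $S$ is null-homologous in $Z$, because $\pi_2(Z)=0$. By the Mayer--Vietoris sequence, $S$ is homologous in $Z\setminus\operatorname{int}K'$ to a multiple of $\partial K'$, and this surface bounds $K$ in $N$.
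\end{proof}

\section{Asymptotic estimates for a harmonic function on the toroidal quotient}\label{sec:asymp}

On $Z$, the function $u=-\log y$ has the property that $e^{-2u}$ is harmonic. We now construct its counterpart on $N$. Throughout this section and the next, we write
\[
s=|\nabla u|\,,\qquad\Sigma_t=\{u=t\}\,,\qquad\Omega_t=\{u\le t\}\,,
\]
and, where $s>0$, we orient the level sets by $\nu=\nabla u/s$. Harmonicity of $e^{-2u}$ is equivalent to the first of the equations
\begin{equation}\label{PDE}
\Delta u=2s^2\,,\qquad\partial_\nu s=s\,(2s-\HHH)\,,
\end{equation}
and the second follows from it because $\Delta u=\dive(s\nu)=\partial_\nu s+s\HHH$.

\begin{proposition}\label{prop:u}
There is a smooth proper function $u:N\to[0,+\infty)$ such that $e^{-2u}$ is harmonic, $\Sigma_0=\partial N$, and $\nabla u\ne0$ on $\partial N$. Every large $t$ is a regular value for which $\Sigma_t$ is a graph over $T$ contained in the end, and
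\begin{equation}\label{limit}
\lim_{t\to+\infty}\int_{\Sigma_t}(\HHH-2s)^2\dA\,=\,0\,.
\end{equation}
\end{proposition}

\begin{proof}
The argument has three steps.

\step{1}{There is a positive harmonic function $w$ on $N$, equal to $1$ on $\partial N$, such that $W=w/y^2$ lies between two positive constants on the end.}

For $0<\varepsilon<y_0$, let $w_\varepsilon$ be the harmonic function on the compact manifold $N\setminus\{y<\varepsilon\}$ with boundary values $1$ on $\partial N$ and $0$ on $\{y=\varepsilon\}$. By \eqref{weinstein}, $y^2$ is harmonic on the end. The maximum principle shows that $0\le w_\varepsilon\le1$, that $w_\varepsilon$ increases as $\varepsilon$ decreases, and that $w_\varepsilon\le(y/y_0)^2$ on $\{\varepsilon\le y\le y_0\}$. Thus $w_\varepsilon$ converges, smoothly on compact subsets of $N$, to a positive harmonic function $w$ with $w\le(y/y_0)^2$ on the end. If $c>0$ is so small that $w\ge cy^2$ on $\{y=y_0\}$, then the same inequality holds on the whole end, since $w-cy^2$ is harmonic there and tends to $0$ at infinity.

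By the strong maximum principle and Hopf's lemma, $w<1$ in the interior and $\nabla w\neq0$ on $\partial N$. Hence $u=-\frac12\log w$ has the properties listed in the first sentence of the proposition.

\step{2}{$W$ extends to a smooth positive function on $T\times(-y_0,y_0)$ which is even in $y$.}

The operator $\partial_y^2+\frac3y\partial_y$ is the radial Laplacian of $\R^4$. So, by \eqref{weinstein}, $W(x,|z|)$ is a bounded Euclidean harmonic function of $(x,z)\in\R^2\times\R^4$ for $0<|z|<y_0$. The plane $\{z=0\}$ is polar, as the superharmonic function $|z|^{-2}$ is infinite on it. Bounded harmonic functions extend harmonically across closed polar sets \cite[Chapter 5]{AG}. Restricting the extension to $z=(y,0,0,0)$ proves the claim.

\step{3}{The assertions on the level sets hold.}

On the end, $u=-\log y+v$, where $v=-\frac12\log W$ is smooth across $y=0$ and even in $y$. For small $y$ we have $\partial_yu<0$. Consequently every large $t$ is a regular value and $\Sigma_t$ is a graph over $T$, on which $y=e^{v-t}=O(e^{-t})$. Since $\partial_yv$ vanishes at $y=0$,
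\[
s^2\,=\,(1-y\,\partial_yv)^2+y^2|\partial_xv|^2\,=\,1+y^2f
\]
with $f$ smooth across $y=0$. Therefore $s\to1$ and $|\nabla s|_b=O(y^2)$ as $y\to0$, and \eqref{PDE} gives $\HHH-2s=O(e^{-2t})$ on $\Sigma_t$. On the other hand, the flux $\int_{\Sigma_t}|\nabla w|\dA=2e^{-2t}\int_{\Sigma_t}s\dA$ does not depend on $t$, so $\Area(\Sigma_t)=O(e^{2t})$. The integral in \eqref{limit} is thus $O(e^{-2t})$.
\end{proof}

\section{A monotonicity formula on the toroidal quotient}\label{sec:mono}

For a regular value $t\ge0$ of the function $u$ of Proposition \ref{prop:u}, we define
\[
F(t)\,=\int_{\Sigma_t}\big(s^2-s\HHH\big)\dA\,+\,2\,\cV_g(\Omega_t)\,.
\]

\begin{proposition}\label{prop:mono}
If $0\le t_1<t_2$ are regular values of $u$, then $F(t_1)\le F(t_2)$.
\end{proposition}

\begin{proof}
On $\{s>0\}$ consider the vector field $X=\nabla s-s\nabla u$. By \eqref{PDE}, we have $\langle X,\nu\rangle=s^2-s\HHH$. Put $E=\{t_1\le u\le t_2\}$ and $E^*=E\cap\{s>0\}$.

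\step{1}{On $\{s>0\}$, denoting by $\Sigma$ the level set through the given point, we have}
\begin{equation}\label{pointwise}
\dive X+2\Theta_g\,\ge\,-\tfrac12\,s\,\Ro^\Sigma\,.
\end{equation}

As $\Delta u=2s^2$, the Bochner formula reads
\begin{equation}\label{bochner}
\tfrac12\Delta s^2\,=\,|\nabla^2u|^2+\Ric(\nabla u,\nabla u)+4\nabla^2u(\nabla u,\nabla u)\,.
\end{equation}
The tangential part of $\nabla^2u$ is $s\hh$, and $\nabla^2u(\nu,\cdot)=ds$. Hence $|\nabla^2u|^2\ge|\nabla s|^2+s^2|\hh|^2$, and \eqref{bochner} and \eqref{gauss} yield
\[
\Delta s\,\ge\,s\big(|\hh|^2+\Ric(\nu,\nu)+4\partial_\nu s\big)\,\ge\,s\big(\tfrac12\Ro-\tfrac12\Ro^\Sigma+\tfrac34\HHH^2+4\partial_\nu s\big)\,.
\]
Subtracting $\dive(s\nabla u)=s\,\partial_\nu s+2s^3$ and inserting $\partial_\nu s=2s^2-s\HHH$, we find
\[
\dive X\,\ge\,\tfrac12\Ro\,s+s^3+\tfrac34s\,(\HHH-2s)^2-\tfrac12s\,\Ro^\Sigma\,.
\]
Finally, $\frac12\Ro\,s+s^3\ge s^3-3\Theta_g^{2/3}s\ge-2\Theta_g$ by the arithmetic-geometric mean inequality.

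\step{2}{The function $\dive X$ is bounded from below on $E^*$, and}
\begin{equation}\label{fatou}
F(t_2)-F(t_1)\,\ge\int_{E^*}\big(\dive X+2\Theta_g\big)\,d\mu\,.
\end{equation}

For $0<\varepsilon\le1$, let $s_\varepsilon=\sqrt{s^2+\varepsilon}$ and $X_\varepsilon=\nabla s_\varepsilon-s_\varepsilon\nabla u$, which are smooth on $N$. We have $|\nabla s_\varepsilon|\le|\nabla^2u|$. On the compact set $E$, formula \eqref{bochner} then gives
\[
s_\varepsilon\Delta s_\varepsilon\,=\,\tfrac12\Delta s^2-|\nabla s_\varepsilon|^2\,\ge\,-Cs^2\,,
\]
while $|\dive(s_\varepsilon\nabla u)|\le Cs$, with $C$ independent of $\varepsilon$. So $\dive X_\varepsilon\ge-2Cs$ on $E$. In particular, $\dive X_\varepsilon$ is uniformly bounded from below and is nonnegative on $E\setminus E^*$. On $E^*$, which contains $\partial E$, the fields $X_\varepsilon$ converge to $X$ locally smoothly. By Fatou's lemma and the divergence theorem,
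\[
\int_{E^*}\dive X\,d\mu\,\le\,\liminf_{\varepsilon\to0}\int_E\dive X_\varepsilon\,d\mu\,=\int_{\Sigma_{t_2}}\langle X,\nu\rangle\dA-\int_{\Sigma_{t_1}}\langle X,\nu\rangle\dA\,.
\]
Since $\Theta_g\ge0$, this implies \eqref{fatou}.

\step{3}{The right-hand side of \eqref{fatou} is nonnegative.}

Let $t>0$ be a regular value and $S$ a component of $\Sigma_t$. It is a closed orientable surface, and the divergence-free field $\nabla e^{-2u}$ has flux $-2e^{-2t}\int_Ss\dA\neq0$ through it. Thus $S$ is not null-homologous, and by Lemma \ref{lem:spheres} it is not a sphere. It follows that $\chi(\Sigma_t)\le0$, and by \eqref{pointwise},
\[
\int_{\Sigma_t}\frac{\dive X+2\Theta_g}{s}\dA\,\ge\,-2\pi\chi(\Sigma_t)\,\ge\,0\,.
\]
By Sard's theorem this holds for almost every $t$. The coarea formula on $E^*$ applies, because the integrand in \eqref{fatou} is bounded from below, and it completes the proof.
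\end{proof}

The comparison theorem follows by evaluating $F$ at the boundary and at infinity.

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
On $\Sigma_0=\partial N$ we have $\HHH=2$, so
\[
F(0)\,=\int_{\partial N}\big((s-1)^2-1\big)\dA\,\ge\,-L^2\,.
\]
For large $t$, the surface $\Sigma_t$ is a torus in the hyperbolic end, and \eqref{gauss} gives $\Ro^{\Sigma_t}\le\frac12\HHH^2-2$. Let $D_t\subset Z$ be the region between $T\times\{1\}$ and $\Sigma_t$. It contains $K'$. By the Gauss--Bonnet formula and \eqref{V},
\[
\frac14\int_{\Sigma_t}\HHH^2\dA\,\ge\,\Area(\Sigma_t)\,\ge\int_{\Sigma_t}\langle V,\nu\rangle\dA\,=\,L^2+2\Vol_b(D_t)\,.
\]
Since $\Theta_g=1$ outside $K$, we also have $\cV_g(\Omega_t)=\Vol_b(D_t)+\cV_g(K)-\Vol_b(K')$. Writing $s^2-s\HHH=\frac14(\HHH-2s)^2-\frac14\HHH^2$ and using Proposition \ref{prop:mono}, we arrive at
\[
-L^2\,\le\,F(0)\,\le\,F(t)\,\le\,\frac14\int_{\Sigma_t}(\HHH-2s)^2\dA-L^2+2\big(\cV_g(K)-\Vol_b(K')\big)\,.
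\]
Now let $t\to+\infty$ and apply \eqref{limit}.
\end{proof}

\section{Positivity and rigidity of the mass in 3D}\label{sec:PMT}

We first prove a version of Theorem \ref{thm:PMT} in which $\cV$ takes the place of the volume and the scalar curvature is arbitrary. We identify the end of $M$ with its image under $\varphi$ and set
\[
Q_\rho(g)\,=\,I_\rho(\sigma)+4\cV_g(M_\rho)-4\Vol_b(B_\rho)\,.
\]

\begin{theorem}\label{thm:Q}
Let $(M,g)$ be an orientable asymptotically hyperboloidal $3$-manifold of order $\delta>1$ in which every embedded $2$-sphere separates. Then $Q(g)=\lim_{\rho\to+\infty}Q_\rho(g)$ exists, and it is finite and nonnegative. If $(M,g)$ is isometric to $(\Hyp^3,b)$, then $Q(g)=0$ for every choice of $\varphi$.
\end{theorem}

\begin{proof}
Fix a smooth function $\eta:\R\to[0,1]$ equal to $1$ near $(-\infty,0]$ and to $0$ near $[1,+\infty)$, and put $\eta_\rho=\eta(r-\rho)$. The tensors $\sigma$, $\eta_\rho\sigma$ and $(1-\eta_\rho)\sigma$ satisfy the hypothesis of Lemma \ref{lem:annulus} with a constant independent of $\rho$. We apply that lemma to each of them in turn.

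\step{1}{The limit exists and is finite.}

Taking $k=\sigma$, we get $Q_{\rho'}(g)-Q_\rho(g)=O(e^{-2(\delta-1)\rho})$ uniformly in $\rho'>\rho$.

\step{2}{We have $Q(g)\ge0$.}

For large $\rho$, let $g_\rho$ be the metric on $M$ equal to $g$ on $M_\rho$ and to $b+\eta_\rho\sigma$ elsewhere. It coincides with $b$ outside $M_{\rho+1}$. We apply Theorem \ref{thm:comparison} with $K=M_{\rho+1}$ and $K'=B_{\rho+1}$, and then Lemma \ref{lem:annulus} with $k=\eta_\rho\sigma$ and $\rho'=\rho+1$. This gives
\[
0\,\le\,4\cV_{g_\rho}(M_{\rho+1})-4\Vol_b(B_{\rho+1})\,=\,4\cV_g(M_\rho)-4\Vol_b(B_\rho)+I_\rho(\sigma)+o(1)\,=\,Q_\rho(g)+o(1)\,.
\]

\step{3}{If $(M,g)$ is isometric to $(\Hyp^3,b)$, then $Q(g)\le0$.}

We exchange the roles of the two metrics. Let $b_\rho$ be the metric on the manifold $\Hyp^3$ equal to $b$ on $B_\rho$ and to $b+(1-\eta_\rho)\sigma$ elsewhere. Outside $B_{\rho+1}$, it is isometric to the exterior of $M_{\rho+1}$ in the hyperbolic space $(M,g)$. So Theorem \ref{thm:comparison} applies with $K=B_{\rho+1}$ and $K'=M_{\rho+1}$. Together with Lemma \ref{lem:annulus} for $k=(1-\eta_\rho)\sigma$, it gives
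\[
0\,\le\,4\cV_{b_\rho}(B_{\rho+1})-4\Vol_g(M_{\rho+1})\,=\,4\Vol_b(B_{\rho+1})-I_{\rho+1}(\sigma)-4\Vol_g(M_{\rho+1})+o(1)\,.
\]
Since $\Theta_g\equiv1$, the right-hand side is $-Q_{\rho+1}(g)+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PMT}]
By Remark \ref{rem:top}, Theorem \ref{thm:Q} applies. The expression in brackets in \eqref{mass} equals $Q_\rho(g)+4\int_{M_\rho}(1-\Theta_g)\,d\mu_g$, and $\Theta_g\le1$ because $\Ro\ge-6$. By monotone convergence the limit exists, and
\[
m_{VR}(g)\,=\,Q(g)+4\int_M(1-\Theta_g)\,d\mu_g
\]
is a sum of two nonnegative terms. Both of them vanish if $(M,g)$ is isometric to $(\Hyp^3,b)$.

Conversely, assume $m_{VR}(g)=0$. Then $Q(g)=0$ and $\Ro\equiv-6$. Let $k$ be a smooth, compactly supported symmetric $2$-tensor. For small $|\tau|$, Theorem \ref{thm:Q} applies to $g+\tau k$, and \eqref{taylor} with $\gamma=g$ yields
\[
0\,\le\,Q(g+\tau k)-Q(g)\,=\,\tau\int_M\langle\Ric_g+2g,k\rangle\,d\mu_g+O(\tau^2)\,.
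\]
As $k$ and the sign of $\tau$ are arbitrary, $\Ric_g=-2g$. In dimension three this means that $g$ has constant curvature $-1$, so there is a Riemannian covering $\pi:\Hyp^3\to M$.

The end $P=\{r\ge\rho\}\subset M$ is simply connected. Hence $\pi^{-1}(P)$ is a disjoint union of copies of $P$, one for each sheet. Each copy is a closed unbounded subset of $\Hyp^3$ with compact boundary, and therefore contains the complement of a ball. Two such sets cannot be disjoint. Thus $\pi$ has one sheet and is an isometry.
\end{proof}

\end{document}
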